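# Exactly optimal quickest detection of moving anomalies in heterogeneous networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rovatsos, Moustakides and Veeravalli studied the detection of an anomaly that moves along an unknown path through a sensor network, under a worst-path version of Lorden's criterion. They solved the problem exactly for identical sensors, and to first asymptotic order for heterogeneous sensors. We solve the heterogeneous problem exactly, at every false-alarm level and without moment conditions. The optimal rule is a CUSUM whose statistic is a measure on the anomaly's future paths. If the anomaly may react to past data, the optimal statistic is scalar, with mixture weights that depend on its current value. We also show that the earlier fixed-weight CUSUM is optimal up to an explicit additive constant. This cannot be improved to a vanishing error: with two Gaussian sensors, the limiting loss of the best fixed-weight CUSUM can be arbitrarily large.

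## 1. The problem and previous results

Observations $X_1,X_2,\dots$ take values in a standard Borel space. Before an unknown change time they are i.i.d. with law $P$. After it, each has one of the laws $Q_1,\dots,Q_K\ll P$. The index, called the *location*, may change at every step. Write $\ell_i=dQ_i/dP$. Expectation under no change is $E$, and expectation under $Q_i$ is $E_i$.

In the **sensor model** of [1], the sensors are independent and location $i$ is a nonempty set $F_i$ of affected sensors. Thus $\ell_i=\prod_{l\in F_i}\lambda_l$, where $\lambda_l$ is the likelihood ratio of sensor $l$.

A possibly randomized stopping rule $\tau\ge1$ is described by its Borel survival probabilities
$$s_n=\Pr(\tau>n\mid X_1,\dots,X_n),\qquad 1=s_0\ge s_1\ge\cdots\ge0 .$$
Its mean time to false alarm is $A(s)=\sum_{n\ge0}Es_n$. After a history $h$ of length $n$ with $s_n(h)>0$, its *continuation* is the rule $s^h_k=s_{n+k}(h,\cdot)/s_n(h)$.

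Fix $r\in\{0,1,\dots,\infty\}$. A *lag-$r$ strategy* $\pi$ chooses the $k$th post-change location as a Borel function of the first $(k-1-r)^+$ post-change observations. For $r=\infty$ it is a deterministic path, and for $r=0$ it is fully adaptive. Let $E^\pi$ denote expectation for the resulting post-change sequence. Define
$$J_r(s)=\sup_{n\ge0}\ \operatorname*{ess\,sup}_{h:\,s_n(h)>0}\ \sup_\pi\sum_{k\ge0}E^\pi s^h_k,\qquad D_r(\gamma)=\inf\{J_r(s):A(s)\ge\gamma\},$$
with essential suprema taken under $P$. A rule attaining $D_r(\gamma)$ is called optimal. Clearly $J_\infty\le\dots\le J_1\le J_0$.

**The problem of [1] is the case $r=\infty$.** There the supremum over paths commutes with the essential supremum, since each partial sum involves only finitely many location sequences.

For a probability vector $\alpha$, put $L_\alpha=\sum_i\alpha_i\ell_i$ and $Q_\alpha=\sum_i\alpha_iQ_i$. The *fixed-weight CUSUM* with threshold $b>0$ is
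$$Y_0=0,\qquad Y_n=(Y_{n-1}+\log L_\alpha(X_n))^+,\qquad T_{\alpha,b}=\inf\{n:Y_n\ge b\}.$$
Let $\alpha^*$ minimize $\mathrm{KL}(Q_\alpha\|P)$, and let $I$ be the minimum.

**Previous results.** For $K=1$, CUSUM is exactly optimal (Moustakides [2]). In [1] it is proved that uniform weights are exactly optimal for identical sensors. For heterogeneous sensors, [1] proves under a second-moment condition that
$$D_\infty(\gamma)\sim J_\infty(T_{\alpha^*,\log\gamma})\sim(\log\gamma)/I\qquad(\gamma\to\infty).$$
Related exact results assume permutation symmetry [3] or a stochastically least favorable law [4, 5]. Work under weaker assumptions gives first-order optimality [6, 7]. Optimality up to an additive constant is known for an unknown affected set that does not move [8]. To my knowledge, first-order optimality remained the best result for a moving anomaly in a general heterogeneous network.

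**Sources of ideas.** Survival probabilities, and maximizing the false-alarm time at a given delay, are used by Tajer [9] for Pollak's criterion. State-dependent least favorable laws appear in the sequential tests of Fauß, Zoubir and Poor [10]. Ritov [11] derived CUSUM from a game. Carrying a Lagrange multiplier as a state variable is the method of Marcet and Marimon [12].

## 2. Results

Let $\Omega=\{1,\dots,K\}^r$ and $\Omega'=\{1,\dots,K\}^{r+1}$. For $v\in\Omega'$, let $v^-\in\Omega$ be its first $r$ coordinates and let $v^+=(v_2,v_3,\dots)\in\Omega$. When $r=\infty$, both spaces are the compact space of paths and $v^-=v$.

All measures are finite and nonnegative, and carry the weak topology. Write $|W|$ for total mass and $\langle W,f\rangle=\int f\,dW$. For a measure $M$ on $\Omega'$, let $M^-$ be its image under $v\mapsto v^-$. Define the unnormalized Bayes update $U_xM$, a measure on $\Omega$, by
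$$\langle U_xM,f\rangle=\int\ell_{v_1}(x)f(v^+)\,M(dv).$$

Given $D>1$, set $H_0=0$ and
$$H_{N+1}(W)=1-D|W|+\min_{M:\,M^-\ge W}\Big\{(D-1)|M|+E\,H_N^+(U_XM)\Big\},\tag{1}$$
where $H_N^+=\max(H_N,0)$.

Put $\gamma_0=1/P(\max_i\ell_i>0)$. This equals $1$ when the likelihood ratios are positive. For $\gamma\le\gamma_0$ the problem is trivial, since stopping as soon as $\max_i\ell_i(X_n)>0$ gives delay $1$.

**Theorem 1 (exact optimality).** Let $0\le r\le\infty$ and $\gamma>\gamma_0$.

(a) For each $D>1$, the functions $H_N$ converge to a fixed point $H=H^D$ of (1). Moreover
$$H(0)=a:=\max\{A(s):J_r(s)\le D\},\qquad 0\le H-H_N\le a(1-1/a)^N\quad(N\ge1).$$
The minimum in the fixed-point equation is attained by a Borel map $M=\Phi(W)$.

(b) We have $D_r(\gamma)=\min\{D>1:H^D(0)\ge\gamma\}$. For this $D$, we have $H(0)=\gamma$. Define
$$W_0=0,\qquad W_n=U_{X_n}\Phi(W_{n-1}).\tag{2}$$
An optimal rule exists. Almost surely, every optimal rule that reaches time $n$ continues if $H(W_n)>0$ and stops if $H(W_n)<0$.

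(c) In the sensor model, suppose each $\lambda_l$ has no atoms under $P$. Then
$$\tau^*=\inf\{n\ge1:H(W_n)\le0\}$$
is optimal, and it is the only optimal rule up to null sets.

For $r=\infty$, part (c) solves the problem of [1] for heterogeneous sensors. The statistic $W_n$ is a measure on future paths. The map $\Phi$ adds mass for a change that begins now, just as the classical CUSUM replaces $W$ by $\max(W,1)$. The function $H$ is given by the iteration (1); we do not claim a closed form.

For finite $r$ the statistic has $K^r$ coordinates.

**Theorem 2 (finite-dimensional forms).** Let $\gamma>\gamma_0$.

(a) For $r=0$ one can choose $\Phi$ so that, after rescaling, (2) becomes
$$W_n=w\sum_i\alpha_i(w)\ell_i(X_n),\qquad w=\max(W_{n-1},1),$$
for a Borel probability vector $\alpha(\cdot)$. Optimal rules continue below a constant threshold and stop above it.

(b) Let $D=D_\infty(\gamma)$ and $0<\varepsilon\le1$. If $r\ge D\log(2D^2/\varepsilon)$, every optimal lag-$r$ rule has $J_\infty\le D+\varepsilon$.

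The remaining two theorems describe how much is lost by using fixed weights.

**Theorem 3 (bounded loss).** Assume $I>0$ and $\mathrm{KL}(Q_i\|P)<\infty$ for all $i$. Put
$$\rho=E\sqrt{L_{\alpha^*}}<1,\qquad m=\sum_iE_i(\log^+L_{\alpha^*})^2,$$
and assume $m<\infty$. For every rule $s$ and every $b>0$,
$$I\,J_\infty(s)\ge\log A(s)-2\log\frac{1+\rho}{1-\rho},\tag{3}$$
$$A(T_{\alpha^*,b})\ge e^b,\qquad I\,J_0(T_{\alpha^*,b})\le b+\frac{3m}{2I}.\tag{4}$$
Hence $D_r(\gamma)=(\log\gamma)/I+O(1)$, and $T_{\alpha^*,\log\gamma}$ is optimal up to an additive constant independent of $\gamma$ and $r$.

**Theorem 4 (the loss can be arbitrarily large).** Take two independent $N(0,1)$ sensors, one of which is affected at a time. The anomaly shifts the mean of sensor 1 by $1$, or that of sensor 2 by $\mu$. Let
$$D^{\rm fix}(\gamma)=\inf\{J_\infty(T_{\alpha,b}):A(T_{\alpha,b})\ge\gamma\},$$
where both $\alpha$ and $b$ may depend on $\gamma$. Then
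$$\lim_{\mu\to\infty}\ \liminf_{\gamma\to\infty}\,\big(D^{\rm fix}(\gamma)-D_0(\gamma)\big)=\infty .$$
The same therefore holds with $D_\infty$ in place of $D_0$.

## 3. Proof of Theorem 1

### 3.1 Preliminaries

For $u\in\Omega$, let $d_s(u)$ be the supremum of $\sum_kE^\pi s_k$ over lag-$r$ strategies that begin with $u$. Define $e_s(v)$ for $v\in\Omega'$ in the same way.

After one observation, a strategy beginning with $v$ becomes a lag-$r$ strategy beginning with $v^+$. Therefore
$$\begin{gathered}d_s(u)=\max_{v^-=u}e_s(v),\qquad e_s(v)=1+E\big[\ell_{v_1}(X)s_1(X)d_{s^X}(v^+)\big],\\ A(s)=1+E\big[s_1(X)A(s^X)\big].\end{gathered}\tag{5}$$
If $s_N=0$ for some $N$, this is backward induction with maxima over finite sets. That induction also shows that the suprema are Borel in the history. For general $s$, truncate by setting $s_n=0$ for $n\ge N$, and use monotone convergence. Truncation never increases $d_s$ or $J_r$.

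Let $\mathcal S_D=\{s:J_r(s)\le D\}$ and $a(D)=\sup_{\mathcal S_D}A$. The constraint at a history $h$ of length $n$ reads
$$\sup_\pi\sum_kE^\pi s_{n+k}(h,\cdot)\le D\,s_n(h).\tag{6}$$
So $\mathcal S_D$ is convex. By Fubini's theorem, almost every continuation of a rule in $\mathcal S_D$ is in $\mathcal S_D$.

**Lemma 1.** We have $a=a(D)<\infty$. For $s\in\mathcal S_D$ and every lag-$r$ strategy $\pi$,
$$\sum_{k\ge n}Es_k\le a(1-1/a)^n,\qquad\sum_{k\ge n}E^\pi s_k\le D(1-1/D)^n .$$

*Proof.* Let $n=\lceil2D\rceil$. The constant path $1$ gives $\int(1-s_n)\,dQ_1^{\otimes n}\ge1/2$. Since $Q_1^{\otimes n}\ll P^{\otimes n}$, it follows that $E(1-s_n)\ge\delta$ for some $\delta>0$ independent of $s$. Applying this to continuations gives $Es_{jn}\le(1-\delta)^j$. Hence $a\le n/\delta$.

Now let $n$ be arbitrary and put $t_n=\sum_{k\ge n}E^\pi s_k$. The law of a history under $\pi$ is absolutely continuous with respect to its no-change law. So (6) gives
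$$t_n\le DE^\pi s_n=D(t_n-t_{n+1}),\qquad t_0\le D.$$
This proves the second bound. The first follows in the same way from $A(s^h)\le a$. ∎

**Lemma 2.** Both $a(D)$ and $D_r(\gamma)$ are attained, and $D_r(\gamma)=\min\{D:a(D)\ge\gamma\}$. If $\gamma>\gamma_0$, then $D=D_r(\gamma)$ satisfies $D>1$ and $a(D)=\gamma$.

*Proof.* A deterministic stopping time shows that $D_r(\gamma)<\infty$. For the first sentence it suffices to prove the following claim: if $s^j\in\mathcal S_{D+1/j}$ and $A(s^j)\ge\gamma-1/j$ for all $j$, then some $s\in\mathcal S_D$ has $A(s)\ge\gamma$.

The vectors $(2^{-n}s^j_n)_n$ are bounded in the Hilbert space $\bigoplus_nL^2(P^{\otimes n})$. By Mazur's lemma, we may replace $s^j$ by a convex combination of $s^j,s^{j+1},\dots$ and pass to a subsequence so that each $s_n^j$ converges almost everywhere. The hypotheses are preserved by convexity. Put $s_n=\limsup_js^j_n$. Fubini's theorem and Fatou's lemma give (6) for $s$. The uniform tail bound of Lemma 1 for $\mathcal S_{D+1}$ gives $A(s)\ge\gamma$. This proves the claim.

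A rule in $\mathcal S_1$ must stop as soon as $\max_i\ell_i(X_n)>0$. So $a(1)=\gamma_0$, and $D=D_r(\gamma)>1$. Suppose some $s\in\mathcal S_D$ had $A(s)>\gamma$. For $\theta<1$ close to $1$, the rule $(\theta^ns_n)$ would have $A\ge\gamma$ and $J_r\le1+\theta(D-1)<D$. This is a contradiction. ∎

### 3.2 The Bellman equation

Fix $D>1$, write $a=a(D)$, and define
$$V(W)=\sup_{s\in\mathcal S_D}\{A(s)-\langle W,d_s\rangle\}.\tag{7}$$
For $N\ge1$, let $V_N$ be the same supremum restricted to rules with $s_N=0$. Put $V_0=0$. We will show that $V_N=H_N$ and $V=H$.

The function $V$ is convex and $V(0)=a$. Since $d_s\ge1$,
$$V(W+W')\le V(W)-|W'|.\tag{8}$$
Truncation and Lemma 1 give $0\le V-V_N\le a(1-1/a)^N$ for $N\ge1$.

For $r=\infty$, Lemma 1 shows that each $d_s$ with $s\in\mathcal S_D$ is within $D(1-1/D)^n$ of a function of the first $n$ coordinates. For finite $r$, the space $\Omega$ is finite. In either case these functions form a bounded equicontinuous family. By the Arzelà–Ascoli theorem, $V$ and $V_N$ are weakly continuous on sets of bounded mass.

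**Lemma 3.** Put $G(M)=(D-1)|M|+EV^+(U_XM)$. Then
$$V(W)=1-D|W|+\min_{M^-\ge W}G(M).$$
The same identity holds with $V_{N+1}$ on the left and $V_N$ in the definition of $G$.

*Proof.* Let $\mathcal S'$ be the convex set of rules that satisfy (6) almost everywhere for all $n\ge1$. Then
$$\mathcal S_D=\{s\in\mathcal S':\max e_s\le D\}.$$
By (5), every $s\in\mathcal S'$ has continuous $e_s$ and satisfies $A(s)\le1+a$.

Fix $W$ and define the Lagrangian
$$\mathcal L(s,M)=A(s)-D|W|+\langle M,D-e_s\rangle .$$
It is continuous and affine in $M$. It is concave in $s$, because $e_s(v)$ is a supremum of linear functionals of $s$. By (5),
$$\mathcal L(s,M)=1-D|W|+(D-1)|M|+E\Big[s_1(X)\big\{A(s^X)-\langle U_XM,d_{s^X}\rangle\big\}\Big].\tag{9}$$

*Maximizing over $s$ first.* We claim that
$$\sup_{s\in\mathcal S'}\mathcal L(s,M)=1-D|W|+G(M).\tag{10}$$
The inequality $\le$ follows from (7) and (9).

For the reverse inequality, partition the observation space into countably many Borel cells on which every $\ell_i$ varies by at most $\varepsilon$. Choose a point $x_0$ in each cell. On that cell, stop if $V(U_{x_0}M)\le0$. Otherwise continue with a rule that is $\varepsilon$-optimal in (7) for $U_{x_0}M$. The resulting rule lies in $\mathcal S'$ and comes within $\varepsilon+2\varepsilon D|M|$ of the right side of (10).

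*Minimizing over $M$ first.* If $M^-\ge W$, then $e_s(v)\le d_s(v^-)$ gives
$$\mathcal L(s,M)\ge A(s)-\langle W,d_s\rangle+\langle M^--W,\,D-d_s\rangle.\tag{11}$$
Put $R=a/(D-1)$ and
$$\mathcal C=\{M:M^-\ge W,\ |M|\le|W|+R\}.$$
This set is nonempty, compact and convex. With $\xi=(\max e_s-D)^+$, we have
$$\min_{M\in\mathcal C}\mathcal L(s,M)=A(s)-\langle W,d_s\rangle-R\xi.\tag{12}$$
Here $\ge$ follows from (11). For equality, transport $W$ to maximizing extensions in (5) and, if $\xi>0$, add mass $R$ at a maximizer of $e_s$.

Let $\theta=(D-1)/(D-1+\xi)$, and define a rule $\tilde s$ by $\tilde s_n=\theta s_n$ for $n\ge1$. Its continuations at positive times are those of $s$, and
$$e_{\tilde s}=1+\theta(e_s-1)\le D.$$
So $\tilde s\in\mathcal S_D$. Also $d_{\tilde s}\le d_s$, and
$$A(s)-A(\tilde s)=(1-\theta)(A(s)-1)\le R\xi .$$
Hence the quantity (12) is at most $V(W)$. For $s\in\mathcal S_D$ we have $\xi=0$. Therefore
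$$\sup_{s\in\mathcal S'}\min_{M\in\mathcal C}\mathcal L(s,M)=V(W).$$

*Interchange.* Fan's minimax theorem [13] allows the minimum and supremum to be interchanged for a function that is convex and lower semicontinuous on a compact convex set in the minimizing variable, and concave on a convex set in the other. With (10), it gives
$$V(W)=1-D|W|+\min_{\mathcal C}G.$$
By (10) and (11), applied to $s\in\mathcal S_D$, no other $M$ with $M^-\ge W$ gives a smaller value.

The same proof, restricted to rules with $s_{N+1}=0$, gives the finite-horizon identity. ∎

Thus $H_N=V_N$ and $H=V$.

By dominated convergence, $G$ is continuous on sets of bounded mass. Every minimizer satisfies $(D-1)|M|\le a+D|W|$. So over each set $\{|W|\le k\}$, the pairs consisting of $W$ and a minimizer form a compact metrizable set. The Kuratowski–Ryll-Nardzewski selection theorem gives a Borel selector on each such set, and patching these gives $\Phi$. This proves part (a).

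### 3.3 The form of an optimal rule

Say that $s\in\mathcal S_D$ *solves* $W$ if it attains the supremum in (7). Suppose it does, and let $M=\Phi(W)$. By (11), (10) and Lemma 3,
$$H(W)\le\mathcal L(s,M)\le1-D|W|+G(M)=H(W).$$
Comparing with (9), we find that for almost every $x$,
$$s_1(x)\big\{A(s^x)-\langle U_xM,d_{s^x}\rangle\big\}=H^+(U_xM).$$
The expression in braces is at most $H(U_xM)$. So, almost everywhere:

- $s_1(x)=1$ if $H(U_xM)>0$;
- $s_1(x)=0$ if $H(U_xM)<0$;
- $s^x$ solves $U_xM$ whenever $s_1(x)>0$.

Now take $D=D_r(\gamma)$. By Lemma 2, optimal rules exist, $H(0)=\gamma$, and every optimal rule solves $W_0=0$. Induction on $n$ proves part (b).

For part (c) it suffices to show that $P(H(U_XM)=0)=0$ for every fixed $M$. Ties then have probability zero at every step, so by (b) every optimal rule equals $\tau^*$ almost surely, and at least one optimal rule exists.

If $M=0$, then $H(U_XM)=\gamma>0$. Otherwise $M$ charges $\{v_1=i\}$ for some $i$. Choose $l\in F_i$ and condition on the other sensors' likelihood ratios. They are almost surely positive, because they have no atom at zero. Then $U_XM=W'+\lambda_lW''$ with $W''\ne0$. By (8), $H(U_XM)$ is strictly decreasing in $\lambda_l$, so it vanishes for at most one value of $\lambda_l$. By independence, that value has conditional probability zero. ∎

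## 4. Proof of Theorem 2

(a) Here $W\ge0$ is a number, $M\in\mathbb R_+^K$, and $U_xM=\sum_iM_i\ell_i(x)$. The constraint in (1) is $|M|\ge W$.

Let $M^0=\Phi(0)$. It is a global minimizer of the convex function $G$. Its mass $w_0$ is positive, since $M^0=0$ would give $H(0)=1+H(0)$.

For $W\le w_0$, choose $M^0$ as the minimizer. For $W>w_0$, move $\Phi(W)$ along the segment toward $M^0$ until its mass equals $W$. By convexity this does not increase $G$. We obtain a Borel selector with $|\Phi(W)|=\max(W,w_0)$. Dividing the statistic by $w_0$ gives the stated recursion.

By (8), the continuous function $H$ decreases strictly from $\gamma$ to $-\infty$. Its unique zero, divided by $w_0$, is the threshold.

(b) Let $s$ be optimal for lag $\infty$, let $\bar s$ be a truncation of $s$, and put $J=J_r(\bar s)<\infty$. The first $r$ locations of a lag-$r$ strategy are deterministic. So, from almost every history, the first $r$ terms of the delay sum total at most $D$. By Lemma 1, the probability of surviving these $r$ steps is at most
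$$q=De^{-r/D}\le\varepsilon/(2D)\le1/2.$$
Hence $J\le D+qJ$, which gives $J\le D+2Dq\le D+\varepsilon$. Removing the truncation yields $D_r(\gamma)\le J_r(s)\le D+\varepsilon$. Since $J_\infty\le J_r$, the claim follows. ∎

## 5. Proof of Theorem 3

Write $L=L_{\alpha^*}$ and $Z=\log L$.

### 5.1 The lower bound

By truncation we may assume that $\tau$ is bounded. Put $A=E\tau$ and $D=J_\infty(s)$.

Let $\mathbb E_\nu$ refer to a change after time $\nu$ to i.i.d. observations with law $Q_{\alpha^*}$. This law is an average over deterministic paths, so
$$\mathbb E_\nu(\tau-\nu)^+\le D\,P(\tau>\nu).$$
Put $\Lambda_{j,n}=\prod_{k=j+1}^nL(X_k)$ and $R_n=\sum_{j=0}^{n-1}\Lambda_{j,n}$. Define a probability law on pairs consisting of a change time and a sample by
$$\tilde EF=A^{-1}\sum_{\nu\ge0}\mathbb E_\nu[F;\ \tau>\nu].$$
Changing measure gives
$$\tilde E[1/R_\tau]=A^{-1}E\Big[\sum_{\nu<\tau}\Lambda_{\nu,\tau}/R_\tau;\ R_\tau>0\Big]\le1/A .$$
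By Jensen's inequality and Wald's identity,
$$\log A\le\tilde E\log R_\tau\le ID+\tilde E\log(R_\tau/\Lambda_{\nu,\tau}).\tag{13}$$

Let $B_n=\sum_{j=0}^n\Lambda_{j,n}^{1/2}$. Subadditivity of the square root gives
$$(R_\tau/\Lambda_{\nu,\tau})^{1/2}\le B_\nu+\sum_{j>\nu}\Lambda_{\nu,j}^{-1/2}.$$
Since $\int L^{-1/2}dQ_{\alpha^*}=\rho$, the last sum has $\tilde E$-mean $\rho/(1-\rho)$.

Next, $B_n=1+B_{n-1}\sqrt{L(X_n)}$, so
$$E[B_n;\tau>n]\le P(\tau>n)+\rho E[B_{n-1};\tau>n-1].$$
Summing over $n$ gives $\tilde EB_\nu\le1/(1-\rho)$. By Jensen's inequality, the last term of (13) is at most $2\log\frac{1+\rho}{1-\rho}$. This proves (3).

### 5.2 The upper bound

Consider any adapted recursion
$$Y_n=(Y_{n-1}+Z_n)^+,\qquad T=\inf\{n:Y_n\ge b\},\qquad x_n=b-Y_n.$$

We first recall the standard false-alarm bound. Suppose $Y_0=0$ and that $e^{Z_n}$ has conditional mean $1$ under no change. Let $R_0=0$ and $R_n=(1+R_{n-1})e^{Z_n}$. Then $R_n-n$ is a martingale and $\max(R_n,1)\ge e^{Y_n}$. Optional stopping gives $e^bP(T\le n)\le ET$ for all $n$. Hence
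$$ET\ge e^b.\tag{14}$$

**Lemma 4.** Let $c\ge0$, and let $\delta:[0,\infty)\to[0,I/2]$ be nonincreasing and integrable. Suppose that under some law, $Y_0\in[0,b)$ and
$$\mathbb E[\min(Z_{n+1},x_n+c)\mid\mathcal F_n]\ge I-\delta(x_n)\quad\text{on }\{T>n\}.$$
Then
$$I\,\mathbb ET\le b+c+\frac2I\Big(c\,\delta(0)+\int_0^\infty\delta\Big).$$

*Proof.* On $\{T>n\}$, the next increment of the bounded process $\min(Y_n,b+c)$ is at least $\min(Z_{n+1},x_n+c)$. So its conditional drift is at least $I-\delta(x_n)\ge I/2$.

Summing drifts from the first time at which $x_n\le y$ gives
$$\mathbb E\#\{n<T:x_n\le y\}\le2(y+c)/I .$$
Integrating this over the level sets of $\delta$ gives
$$\mathbb E\sum_{n<T}\delta(x_n)\le\frac2I\Big(c\,\delta(0)+\int_0^\infty\delta\Big).$$
Summing drifts from time $0$ gives $I\,\mathbb ET-\mathbb E\sum_{n<T}\delta(x_n)\le b+c$. ∎

Csiszár's projection inequality [14] states that
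$$\mathrm{KL}(Q_i\|P)\ge\mathrm{KL}(Q_i\|Q_{\alpha^*})+I.$$
Hence $E_iZ\ge I$ for all $i$. Take
$$c=\frac m{2I},\qquad\delta(x)=\sum_iE_i(Z-c-x)^+ .$$
The drift hypothesis of Lemma 4 then holds for every adaptive strategy and every starting value.

Since $(z-c)^+\le(z^+)^2/(4c)$, we have $\delta(0)\le I/2$. Also
$$c\,\delta(0)+\int_0^\infty\delta=\tfrac12\sum_iE_i[Z^2-c^2;\ Z>c]\le m/2 .$$
Lemma 4 and (14) give (4). ∎

## 6. Proof of Theorem 4

The weights $\alpha^*$ nearly ignore the strong sensor, which then contributes only through rare large jumps. An anomaly that moves to this sensor shortly before the alarm causes a large overshoot. Raising the sensor's weight near the threshold avoids this at bounded cost.

We use two classical facts about a random walk $S_n$ with mean step $\theta>0$ and finite step variance $\sigma^2$.

- **Kingman's bound** [15]: $\mathbb E\sup_{n\ge0}(-S_n)\le\sigma^2/(2\theta)$.
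- **Renewal expansion** [16, Ch. VIII]: if the steps are nonlattice, the first passage time $T'(x)$ over $x$ satisfies $\theta\,\mathbb ET'(x)=x+\kappa+o(1)$ as $x\to\infty$. Here $\kappa=\mathbb ES_{\tau_+}^2/(2\mathbb ES_{\tau_+})$ and $\tau_+=\inf\{n:S_n>0\}$.

Throughout, $\mu$ is large and $C$ denotes absolute constants.

### 6.1 Basic estimates

Let $q$ be the weight of sensor 2. Put
$$L_q=(1-q)\ell_1+q\ell_2,\qquad Z_q=\log L_q,\qquad I_i(q)=E_iZ_q,\qquad\varphi(q)=E[L_qZ_q].$$
Then $\varphi'=I_2-I_1$. By the Cauchy–Schwarz inequality,
$$\varphi''(q)=E\frac{(\ell_2-\ell_1)^2}{L_q}\ge(E|\ell_2-\ell_1|)^2>0.\tag{15}$$
Since $\varphi'(0)<0<\varphi'(1)$, the minimizer $p$ is interior, and $I_1(p)=I_2(p)=I$.

We have $I\le\varphi(0)=1/2$, $I_2(p)\ge\log p+\mu^2/2$, and $I_1(p)\ge1/2+\log(1-p)$. Thus
$$p\le e^{(1-\mu^2)/2},\qquad I\to1/2\quad(\mu\to\infty).\tag{16}$$

For every $q$,
$$E_1e^{Z_q}\le e,\qquad E_2e^{Z_q}\le e^{\mu^2}.\tag{17}$$
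For $q\le1/2$ we also have $Z_q\ge\log\ell_1-\log2$. With (17), this gives $\operatorname{Var}_1Z_q\le C$ for $q\le 1/2$.

Finally, $Z_q$ is a $\mu$-Lipschitz function of the observation. Let $S_n$ be a sum of $n$ independent copies of $Z_q$ under $Q_i$. The Gaussian Poincaré and concentration inequalities give
$$\operatorname{Var}_iZ_q\le\mu^2,\qquad\Pr(|S_n-nI_i(q)|\ge u)\le2e^{-u^2/(2n\mu^2)}.\tag{18}$$

### 6.2 A rule with two weights

Run a CUSUM with threshold $b=\log\gamma$. Use weight $p$ when the current distance $x$ to the threshold exceeds $2\mu^2$, and weight $\mu^{-2}$ otherwise. By (14), this rule has $A\ge\gamma$.

We check the hypothesis of Lemma 4 with
$$c=2,\qquad\delta(x)=e^{-2-x/2}+2\mu^{-2}\mathbf 1\{x\le2\mu^2\},$$
using (17) and the inequality $u^+\le e^{u-1}$.

- Under $Q_1$, the mean increment is $I$ if $x>2\mu^2$. Otherwise it is at least $1/2+\log(1-\mu^{-2})\ge I-2\mu^{-2}$. Truncation at $x+2$ costs at most $e^{-x-2}$.
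- Under $Q_2$ with $x>2\mu^2$, the mean increment is $I$. Truncation costs at most $e^{\mu^2-x-3}\le e^{-2-x/2}$.
- Under $Q_2$ with $x\le2\mu^2$, the increment dominates a $N(\mu^2/2-2\log\mu,\ \mu^2)$ variable. Its mean after truncation at $2$ tends to $2>I$ as $\mu\to\infty$.

For large $\mu$ we have $\delta(0)\le I/2$. The additive constant in Lemma 4 tends to $18+16e^{-2}<21$. Hence, for all large $\mu$ and all $\gamma>1$,
$$I\,D_0(\gamma)\le\log\gamma+21.\tag{19}$$

### 6.3 The overshoot constant diverges

Let $\kappa$ be the renewal constant of the walk with steps $Z_p$ under $Q_2$. We show that $\kappa\to\infty$ as $\mu\to\infty$.

Since $Z_p\ge\log\ell_1-\log2$ and $E_2Z_p=I$, we have $E_2Z_p^+\le C$. Under $Q_2$, write $\log(p\ell_2)=\mu(t_\mu+\zeta)$, with $\zeta$ standard normal and $t_\mu$ constant. Then
$$\mu\,\mathbb E(t_\mu+\zeta)^+\le E_2Z_p^+\le C,$$
which forces $t_\mu\to-\infty$. So $p\ell_2\to0$ in probability, and $Z_p$ converges in law to $N(-1/2,1)$.

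A walk with these limiting steps never becomes positive, with positive probability. Fatou's lemma, applied to $\sum_n\Pr(\tau_+>n)$, therefore gives $\mathbb E\tau_+\to\infty$. By Jensen's inequality and Wald's identity,
$$\kappa\ge\tfrac12\mathbb ES_{\tau_+}=\tfrac12I\,\mathbb E\tau_+\to\infty.\tag{20}$$

### 6.4 Every fixed-weight rule pays this overshoot

Fix $g>0$, and take $\mu$ large depending on $g$. Suppose that along a sequence $\gamma\to\infty$ there are rules $T=T_{q,b}$ with
$$A(T)\ge\gamma,\qquad IJ\le\log\gamma+g,\qquad\text{where }J=J_\infty(T).\tag{21}$$
We will deduce that $\kappa\le g+C$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this sequence and may depend on $\mu$ and $g$.

**Step 1: the threshold.** Apply (3) and (4) to $T$, with the single post-change law $(1-q)Q_1+qQ_2$. They give $\log\gamma\le b+c(q)$, where
$$c(q)=2\log\frac{1+E\sqrt{L_q}}{1-E\sqrt{L_q}}+\frac{3E[L_q(\log^+L_q)^2]}{2\varphi(q)}.$$
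This function is continuous on $[0,1]$, so $b\to\infty$.

We have $E\sqrt{L_p}\le e^{-1/8}+\sqrt p$. Convexity of $u(\log^+u)^2$ gives
$$E[L_p(\log^+L_p)^2]\le\tfrac54+p(\mu^2+\mu^4/4).$$
Using (16), we obtain
$$IJ\le b+g+c(q),\qquad c(p)\le C.\tag{22}$$

**Step 2: the weight.** Consider the constant path $i$. Raise all increments by a constant so that their mean is $\theta_i=\max(I_i(q),I/2)$. This can only shorten the delay.

Since $Y_n\le S_n+\sup_k(-S_k)$, Wald's identity and Kingman's bound give $b\le\theta_iJ+\mu^2/I$. By (22), eventually $\theta_i=I_i(q)$ and
$$I_i(q)\ge I-\eta/b\quad(i=1,2),\qquad\eta=g+c(q)+\mu^2 .$$

Nonnegativity of relative entropy gives $(1-p)I_1(q)+pI_2(q)\le I$. Therefore
$$I_1(q)\le I+2p\eta/b,\qquad I_2(q)\le I+\eta/(pb).$$
Thus $\varphi'(q)=O(1/b)$, and (15) gives $q-p=O(1/b)$.

In particular, $c(q)\le C$ eventually. By (16), we then have $2p\eta\le1$, provided $\mu$ is large depending on $g$. So eventually
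$$I-O(1/b)\le I_1(q)\le I+1/b,\qquad\sup_x|Z_q(x)-Z_p(x)|=O(1/b),\qquad IJ\le b+g+C.\tag{23}$$

**Step 3: a path with one switch.** Put $t=\lfloor(b-b^{3/4})/I\rfloor$. Let the change occur at time $0$. The anomaly stays at sensor 1 through time $t$ and at sensor 2 afterwards.

Let $S_n=\sum_{j\le n}Z_q(X_j)$, and define the event
$$B=\Big\{\max_{n\le t}|S_n-nI_1(q)|\le b^{3/4}/5\Big\}.$$
By (18), $\Pr(B^c)=o(1/b)$. Since $Y_n=S_n-\min_{0\le k\le n}S_k$, on $B$ we eventually have
$$T>t,\qquad b^{3/4}/2\le b-Y_t\le2b^{3/4}.$$
Kingman's bound, (23) and $\operatorname{Var}_1Z_q\le C$ give
$$\mathbb EY_t\le tI+C.\tag{24}$$

Let $S'_k=\sum_{j=1}^kZ_p(X_{t+j})$, with passage times $T'(x)$. This walk is independent of the first $t$ observations. Put $N=\lceil b^{7/8}\rceil$. By (23), eventually
$$|S_{t+k}-S_t-S'_k|\le1\qquad(k\le N).$$
On $B\cap\{\inf_kS'_k\ge-b/2\}$, the CUSUM does not reach zero during these $N$ steps. On this event, therefore,
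$$T-t\ge\min\{N,\ T'(b-Y_t-1)\}.$$

By Kingman's bound and Markov's inequality, $\Pr(\inf_kS'_k<-b/2)=O(1/b)$. Ignoring this event changes the expectation of the right side by $O(N/b)=o(1)$. Also, by (18), uniformly in $x\le2b^{3/4}$,
$$\mathbb E(T'(x)-N)^+\le\sum_{k\ge N}\Pr(S'_k\le x)=o(1).$$
The renewal expansion now gives, uniformly on $B$,
$$I\,\mathbb E[T\mid X_1,\dots,X_t]\ge It+b-Y_t-1+\kappa-o(1).$$
Take expectations, using (24), $Y_t\ge0$ and $\Pr(B^c)=o(1/b)$. This yields
$$IJ\ge b+\kappa-C-o(1).$$
Comparison with (23) gives $\kappa\le g+C$.

By (20), this is impossible for large $\mu$. So no sequence satisfies (21). For every $g$ and all sufficiently large $\mu$, we conclude that
$$\liminf_{\gamma\to\infty}\big(I\,D^{\rm fix}(\gamma)-\log\gamma\big)\ge g .$$
Together with (19) and $I\le1/2$, this proves Theorem 4. ∎
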